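\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath, enumitem}
\usepackage[margin=3.5cm]{geometry}
\usepackage{lmodern}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[Bounded elementary generation with almost linear degrees]{On bounded elementary generation with almost linear degrees for $\SL_n$ over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite field $\F$ and $n\geq 3$. We show that a matrix of degree $d$ in $\SL_n(\F[X])$ is a product of $O(1/\eps)$ elementary matrices of degree $O(d^{1+\eps})$, uniformly in $0<\eps\leq 1$. No exponent below $1$ is possible with a bounded number of factors.
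\end{abstract}

\maketitle
\section{Introduction}

Let $\F$ be a finite field with $q$ elements. By the degree of a matrix over $\F[X]$ we mean the largest degree of an entry. For fixed $n$, the Euclidean algorithm writes a matrix of degree $d\geq 1$ in $\SL_n(\F[X])$ as a product of $O(d)$ elementary matrices of degree $O(d)$. When $n\geq 3$, the number of factors need not grow at all. This phenomenon was discovered over $\Z$ by Carter and Keller \cite{CK}, and the polynomial case reads as follows.

\begin{thm}[Nica \cite{N}]\label{thm: N}
Let $n\geq 3$. Then every matrix in $\SL_n(\F[X])$ is a product of at most $\tfrac12(3n^2-n)+29$ elementary matrices.
\end{thm}

Bounded elementary generation has since been extended to Chevalley groups over $\F[X]$ by Kunyavski\u{\i}, Plotkin, and Vavilov \cite{KPV}, and to $\SL_n$ over rings of integers in global function fields by Trost \cite{T}. See \cite{KPV2} for a common generalization.

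These results concern the number of factors, and the factors they produce are enormous. The proof of Theorem~\ref{thm: N} raises a matrix to a power comparable to the order of a residue field of degree $O(d)$, so the bound it gives for the degrees of the factors is exponential in $d$. On the other hand, a product of $N$ matrices of degree at most $D$ has degree at most $ND$. With a bounded number of factors, the best one can hope for is therefore a bound linear in $d$. We prove that this is the correct exponent.

\begin{thm}\label{thm: main}
There is an absolute constant $C$ with the following property. Let $n\geq 3$, $d\geq 1$, and $0<\eps\leq 1$. Then every matrix of degree at most $d$ in $\SL_n(\F[X])$ is a product of at most
\begin{align*}
\tfrac12(3n^2-n)+C/\eps
\end{align*}
elementary matrices, each of degree at most $C^n q^{29}\, d^{1+\eps}$.
\end{thm}

The constants do not depend on $\eps$, so $\eps$ may vary with $d$. For instance, with $n$ and $q$ fixed, the choice $\eps=1/\log d$ gives $O(\log d)$ factors of degree $O(d)$. We do not know whether a bounded number of factors of degree $O(d)$ suffices; see \S\ref{rem: open}.

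Let us describe the proof. One thinks of a matrix in $\SL_2$, with first row $(a,b)$, as the unit $a$ of the ring $\F[X]/(b)$. The Carter - Keller method disposes of this unit by raising it to a large power, and the degrees get multiplied by that power. We can only afford powers up to about $d^{\eps}$. So we make $b$ a product of primes of logarithmic degree, and we split $a$ into $O(1/\eps)$ units of a special form: modulo each prime $P$ dividing $b$, such a unit equals $\gamma^{e_P}$, where $\gamma$ is a single polynomial of logarithmic degree and $e_P$ is at most a small power of $d$. The difficulty is that the exponent $e_P$ varies with $P$, whereas the power lemma of Carter and Keller \cite[Lemma 1]{CK} handles one exponent at a time. The main new ingredient, Lemma~\ref{lem: var}, is a power lemma for variable exponents. It comes from a polynomial identity in positive characteristic.

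The rest of the framework is borrowed. The reduction to $\SL_2$ and the use of two essentially coprime exponents follow \cite{CK} and \cite{N}, and the rules for manipulating first rows are those of Mennicke symbols \cite{BMS}. We include proofs, since we have to keep track of degrees. The only deep input is Weil's bound for character sums.

\section{Proof of Theorem~\ref{thm: main}}
Put $A=\F[X]$. A prime is a monic irreducible polynomial. A move is a left or right multiplication by an elementary matrix. In this section, all implied constants are absolute.

\subsection{Reduction to a framed $\SL_2$ matrix}\label{sec: red}
Consider a matrix of degree at most $d$ in $\SL_r(A)$, where $r\geq 3$, with last row $(v_1,\dots,v_r)$. Let $w=\gcd(v_2,\dots,v_{r-1})$. If $w=0$, add the last column to the second. If $w\neq 0$, add $t$ times the last column to the first, where $t$ is the product of the primes which divide $w$ and do not divide $v_1$. In both cases, the new entries $v_1,\dots,v_{r-1}$ generate the unit ideal. Write $1-v_r=\sum_{i<r}t_iv_i$. Choosing $j<r$ with $v_j\neq 0$, and reducing the other $t_i$ modulo $v_j$, we may assume that all $t_i$ have degree $O(d)$. Now $r-1$ moves put a $1$ in the corner, and $2(r-1)$ moves clear its row and column. This makes $3r-2$ moves, and all the degrees involved are $O(d)$.

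Doing this for $r=n,\dots,3$ takes $\tfrac12(3n^2-n)-5$ moves. We end up with a \emph{framed} $\SL_2$ matrix, that is, a $2\times 2$ block padded by the identity. This matrix and the moves have degree at most $C_0^n d$, for an absolute constant $C_0$. So it suffices to write a framed $\SL_2$ matrix of degree at most $d$, inside $\SL_3(A)$, as a product of $O(1/\eps)$ elementary matrices of degree $O(q^{29}d^{1+\eps})$.

\subsection{Mennicke's rules, with degrees}
Fix a number $D\geq 1$, to be chosen at the end. For $g\in\SL_3(A)$, let $\ell(g)\in[0,\infty]$ be the least number of elementary matrices of degree at most $D$ whose product is $g$. For $h\in \SL_2(A)$, we write $\ell(h)$ for the length of the framed matrix. The function $\ell$ is subadditive. It is invariant under inversion, transposition, and conjugation by signed permutation matrices.

Call a polynomial \emph{small} if its degree is at most $D/3$. A coprime pair $(a,b)$ is the first row of a matrix in $\SL_2(A)$ of degree $\max(\deg a,\deg b)$. If $a$ and $b$ are small, we put
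\begin{align*}
\|a,b\|=\min\big\{\ell(h): h\in \SL_2(A) \text{ has small entries and first row } (a,b)\big\}.
\end{align*}
We write $x\approx y$ when $x\leq y+O(1)$ and $y\leq x+O(1)$. Two matrices of degree at most $D$ in $\SL_2(A)$ with the same first row differ by one move of degree at most $D$. Thus $\ell(h)\approx\|a,b\|$ for every $h$ of degree at most $D$ with first row $(a,b)$.

\begin{lem}\label{lem: rules}
The following hold, provided the pairs which appear are coprime and have small entries.
\begin{enumerate}[label=(\roman*)]
\item If $a\equiv a'$ mod $b$, then $\|a,b\|\approx\|a',b\|$. If $a$ is congruent mod $b$ to a non-zero constant, then $\|a,b\|=O(1)$.
\item Each of $\|a,b\|$, $\|a',b\|$, $\|aa',b\|$ is at most the sum of the other two plus $O(1)$.
\item $\|a,b\|\approx\|b,a\|$. Hence (i) and (ii) also hold in the second variable.
\item $\|a^M,b\|\approx\|a,b^M\|$ for every integer $M\geq 1$.
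\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim takes one column move. For $\lambda\in\F^*$, the upper triangular matrix with first row $(\lambda,b)$ has length at most $5$, and the second claim follows.

(ii) Complete $(a,b)$ and $(a',b)$ by small second rows $(c,f)$ and $(c',f')$. We have
\begin{align*}
\begin{pmatrix} a&b&0\\ c&f&0\\ 0&0&1\end{pmatrix}
\begin{pmatrix} a'&0&b\\ 0&1&0\\ c'&0&f'\end{pmatrix}
=\begin{pmatrix} aa'&b&ab\\ ca'&f&cb\\ c'&0&f'\end{pmatrix}.
\end{align*}
Subtract $a$ times the second column from the third, and then add $f'$ times the second row to the third. The result is
\begin{align*}
\begin{pmatrix} aa'&b&0\\ ca'&f&-1\\ c'+ca'f'&ff'&0\end{pmatrix}.
\end{align*}
Two column moves turn the middle row into $(0,0,-1)$. Three constant moves then produce a framed matrix with first row $(aa',b)$. No degree exceeds $D$.

(iii) Three constant column moves turn the row $(a,b)$ into $(b,-a)$. Now conjugate by a diagonal sign matrix.

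(iv) Let $h\in\SL_2(A)$ be any matrix of degree at most $D/(3M)$, with first row $(a,b)$ and first column $(a,c)$. The Cayley - Hamilton theorem gives $h^M=xI_2+yh$, with $x$ and $y$ small. The first row of $h^M$ is $(\alpha,yb)$, where $\alpha=x+ya$. Since $h$ is triangular mod $b$, we have $\alpha\equiv a^M$ mod $b$. Since $h^M$ is scalar mod $y$, we have $\alpha^2\equiv 1$ mod $y$. Hence $y=y_1y_2$, with $\alpha\equiv 1$ mod $y_1$ and $\alpha\equiv-1$ mod $y_2$; if $y=0$, we take $\{y_1,y_2\}=\{0,1\}$. By (i)--(iii),
\begin{align*}
\ell(h^M)\approx\|\alpha,y_1y_2b\|\approx\|\alpha,b\|\approx\|a^M,b\|.
\end{align*}
Applying this to the transpose of $h$ as well, we get $\|a^M,b\|\approx\|a^M,c\|$. Adding the first column of $h$ to the second leaves $a$ and $c$ unchanged, so $\|a^M,b\|\approx\|a^M,a+b\|$. We use this relation for the pairs $(a,b)$ and $(-b,a+b)$:
\[
\|a^M,b\|\approx\|a^M,a+b\|\approx\|(-b)^M,a+b\|\approx\|(-b)^M,a\|\approx\|a,b^M\|.\qedhere
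\]
\end{proof}

We record a consequence. If $a^M$, $b^M$, and $b_1^M$ are small, then
\begin{align}\label{eq: move}
b\equiv b_1 \text{ mod } a\quad\Longrightarrow\quad \|a^M,b\|\approx\|a,b^M\|\approx\|a,b_1^M\|\approx\|a^M,b_1\|.
\end{align}
Note also that $\|a,b\|=O(1)$ when $a$ is constant, since $a$ or $b$ is then a unit.

\subsection{A convenient modulus}
The next step replaces $b$ by a product of well-chosen primes of low degree. We use the Riemann hypothesis for Dirichlet $L$-functions over $A$, in the following form; see \cite[Chapter 4]{R}.

\begin{thm}[Weil]
Let $a\in A$ be non-constant, and let $\chi$ be a non-trivial character of $(A/(a))^*$, extended by zero. Then, for every $m\geq 1$,
\begin{align*}
\Big|\sum_{\deg P^j=m}(\deg P)\,\chi(P^j)\Big|\leq (\deg a-1)\,q^{m/2},
\end{align*}
where the sum runs over prime powers.
\end{thm}

In this subsection, $a$ is a non-constant polynomial of degree at most $\delta$, and $m$ is an integer satisfying
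\begin{align}\label{eq: large}
z:=q^{m/4}\geq 100\,\delta.
\end{align}
Let $G=(A/(a))^*$, and let $\Pi$ be the set of primes of degree $m$ which do not divide $a$. The degrees of all primes of degree at most $m/2$ add up to at most $2q^{m/2}$. Hence $m|\Pi|\geq q^m-2q^{m/2}-\delta\geq q^m/2$, and every non-trivial character $\chi$ of $G$ satisfies
\begin{align}\label{eq: bias}
\Big|\frac{1}{|\Pi|}\sum_{P\in\Pi}\chi(P)\Big|\leq\frac{2(\delta+1)}{q^{m/2}}\leq\frac{1}{25z}.
\end{align}

Representing residue classes by square-free products of small primes is a familiar use of character sums; compare \cite{B}. We need a version in which some of the primes are forbidden.

\begin{lem}\label{lem: smooth}
Let $\cP\subseteq\Pi$, with $|\cP|\geq\frac34|\Pi|$. Then every $b$ coprime to $a$ is congruent mod $a$ to a non-empty product of distinct primes from $\cP$, of total degree $O(\delta+m^2\log q)$.
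\end{lem}

\begin{proof}
Let $S(\chi)$ be the average of $\chi$ over $\cP$. By \eqref{eq: bias}, $|S(\chi)|\leq\frac12$ for $\chi\neq 1$. Suppose that $\chi_1,\dots,\chi_r$ are distinct characters with $|S(\chi_i)|\geq z^{-1/2}$. For suitable complex numbers $c_i$ of modulus $1$, the function $F=\sum c_i\chi_i$ has average at least $rz^{-1/2}$ over $\cP$. The Cauchy - Schwarz inequality and \eqref{eq: bias} give
\begin{align*}
\frac{r^2}{z}\leq\frac{2}{|\Pi|}\sum_{P\in\Pi}|F(P)|^2\leq 2r+\frac{2r^2}{25z},
\end{align*}
so $r\leq 4z$. Put $t_0=\lceil 24\delta/m+\log_2z\rceil+4$. For $t\geq t_0$, we obtain
\begin{align*}
\sum_{\chi\neq1}|S(\chi)|^t\leq q^{\delta}z^{-t/2}+4z\,2^{-t}\leq\tfrac14+\tfrac14.
\end{align*}
Therefore a product of $t\geq t_0$ independent, uniformly chosen primes from $\cP$ takes each value in $G$ with probability between $1/(2|G|)$ and $3/(2|G|)$.

Take $t=t_0+2$. The probability that the product is $b$, and that two specified factors are equal, is at most $3/(2|G||\cP|)$. So $b$ is a product of $t$ distinct primes from $\cP$ as soon as $3\binom t2<|\cP|$. This inequality holds: \eqref{eq: large} gives $t\leq z/2$ and $m\leq 4\log_2 z\leq z$, whence $|\cP|\geq 3q^m/(8m)\geq 3z^3/8$. The product has degree $tm=O(\delta+m^2\log q)$.
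\end{proof}

The primes we keep are those whose residue fields are efficiently generated by a few fixed polynomials. The proof is a second moment argument, in the manner of Erd\H{o}s and R\'enyi \cite{ER}.

\begin{lem}\label{lem: gens}
Let $E\geq 2$ be an integer. There are non-zero polynomials $\gamma_1,\dots,\gamma_L$ of degree less than $m$, where
\begin{align*}
L=O\Big(1+\frac{m\log q}{\log E}\Big),
\end{align*}
and there is a subset $\cP\subseteq\Pi$ with $|\cP|\geq\frac34|\Pi|$, such that the following holds. For each $P\in\cP$, every element of $(A/(P))^*$ has the form $\gamma_1^{e_1}\cdots\gamma_L^{e_L}$ with $0\leq e_j<E$.
\end{lem}

\begin{proof}
Put $N=q^m-1$, and let $l\geq 20$ be minimal with $E^l\geq 8N$. Choose $\gamma_1,\dots,\gamma_l$ independently and uniformly among the non-zero polynomials of degree less than $m$. Modulo a given $P\in\Pi$, they are independent uniform elements of a cyclic group of order $N$.

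Let $\kappa_P$ be the proportion of pairs $e,e'\in\{0,\dots,E-1\}^l$ for which $\prod\gamma_j^{e_j}\equiv\prod\gamma_j^{e'_j}$ mod $P$. For a given pair, this congruence has probability $\gcd(N,e_1-e_1',\dots,e_l-e_l')/N$. Writing the gcd as the sum of Euler's function $\varphi$ over its divisors, we get
\begin{align*}
\mathbb{E}(N\kappa_P)=\sum_{r\mid N}\varphi(r)\rho_r^{\,l},
\end{align*}
where $\rho_r$ is the proportion of pairs in $\{0,\dots,E-1\}$ which are congruent mod $r$. We have $\rho_r=1/E$ for $r\geq E$, and $\rho_r\leq\lceil E/r\rceil/E\leq 2/(r+1)$ for $r<E$. Thus
\begin{align*}
\mathbb{E}(N\kappa_P)\leq 1+\sum_{r\geq2}r\Big(\frac{2}{r+1}\Big)^{20}+\frac{N}{E^l}\leq\frac54.
\end{align*}
By Cauchy - Schwarz, the products $\prod\gamma_j^{e_j}$ take at least $1/\kappa_P$ values mod $P$. In particular $N\kappa_P\geq 1$, so $N\kappa_P<2$ with probability at least $\frac34$.

Fix a choice of the $\gamma_j$ for which $\cP=\{P\in\Pi: N\kappa_P<2\}$ has at least $\frac34|\Pi|$ elements. For $P\in\cP$, the products fill more than half of $(A/(P))^*$, so every element of this group is a product of two of them. Take $L=2l$, listing each $\gamma_j$ twice.
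\end{proof}

\subsection{Variable exponents}
For an integer $k\geq 1$, we use the notation
\begin{align}\label{eq: QME}
Q=q^k,\qquad M=M_k=Q(Q-1),\qquad E=\lceil Q/k\rceil.
\end{align}
Then $2\leq E\leq Q$ and $E\geq Q^{1/3}$. Let $\F_Q$ be the extension of $\F$ with $Q$ elements.

\begin{lem}\label{lem: id}
In the polynomial ring $\F_Q[u,y]$, we have
\begin{align*}
\prod_{\xi\in\F_Q}\big(y+(1-y)(u-\xi)^{Q-1}\big)=y-(y-1)^Q(u^Q-u)^{Q-1}.
\end{align*}
\end{lem}

\begin{proof}
View both sides as polynomials of degree at most $Q$ in $y$, over the field $\F_Q(u)$. They agree at $y=1$. The factor indexed by $\xi$ vanishes at $y=\tau/(\tau-1)$, where $\tau=(u-\xi)^{Q-1}$. The right-hand side vanishes there too, because $y-1=1/(\tau-1)$ and $(u^Q-u)^{Q-1}=\tau(\tau-1)^{Q-1}$. So the two sides agree at $Q+1$ distinct values of $y$.
\end{proof}

Lemma~\ref{lem: rules}(iv) carries a single exponent from one entry of a pair to the other. The next lemma carries a different exponent at each prime, all at once, at the price of an overall $M$-th power.

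\begin{lem}\label{lem: var}
Let $b$ be a non-empty product of distinct primes whose degrees are multiples of $k$. Let $\gamma$ be coprime to $b$, and suppose that
\begin{align*}
a\equiv\gamma^{e_P}\ \text{ mod } P,\qquad 0\leq e_P<E,
\end{align*}
for each prime $P$ dividing $b$. Put $B=\prod_{P\mid b}P^{e_P}$. If $a$, $b$, $\gamma$ have degree at most $\Delta$, and $D\geq 12\,Q^5\Delta$, then
\begin{align*}
\|a^M,b\|\approx\|B^M,\gamma\|.
\end{align*}
\end{lem}

\begin{proof}
We begin by encoding the exponents in a polynomial $u$. The Galois group of $\F_Q/\F$ has at least $E$ orbits on $\F_Q$, so there is a Galois-invariant surjection $e:\F_Q\to\{0,\dots,E-1\}$. For each $P\mid b$, fix an $\F$-embedding of $\F_Q$ in $A/(P)$, and an element $\xi_P\in\F_Q$ with $e(\xi_P)=e_P$. By the Chinese remainder theorem, there is $u\in A$ of degree less than $2\Delta$ such that, for each $P\mid b$,
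\begin{align*}
u\equiv\xi_P\ \text{ mod } P,\qquad u^Q-u\not\equiv 0\ \text{ mod } P^2.
\end{align*}
The second condition can be met because adding $P$ to $u$ changes $u^Q-u$ by $-P$, mod $P^2$. Thus
\begin{align*}
s:=u^Q-u=bb',\qquad \gcd(b,b')=1.
\end{align*}
Choose $y\in A$, of degree less than $\deg s$, with $y\equiv\gamma$ mod $b$ and $y\equiv 1$ mod $b'$. Note that $y$ is coprime to $s$. Define
\begin{align*}
\Phi=\prod_{\xi\in\F_Q}\big(y+(1-y)(u-\xi)^{Q-1}\big)^{e(\xi)},\qquad U=\prod_{\xi\in\F_Q}(u-\xi)^{e(\xi)}.
\end{align*}
Both lie in $A$, by Galois invariance. As $e(\xi)\leq Q$, the polynomial $U$ divides $s^Q$, and so it is coprime to $y$. We claim that
\begin{align}\label{eq: cong}
\Phi\equiv a\ \text{ mod } b,\qquad \Phi\equiv 1\ \text{ mod } y-1,\qquad \Phi\equiv U^{Q-1}\ \text{ mod } y,
\end{align}
and that
\begin{align}\label{eq: key}
(y-1)^{Q^2}s^M\equiv y^Q\ \text{ mod }\Phi.
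\end{align}
Indeed, in $A/(P)$ the expression $y+(1-y)(u-\xi)^{Q-1}$ equals $\gamma$ for $\xi=\xi_P$, and $1$ for all other $\xi$. This gives the first congruence in \eqref{eq: cong}, and the other two are immediate. For \eqref{eq: key}, raise the identity of Lemma~\ref{lem: id} to the $Q$-th power; its left-hand side becomes a multiple of $\Phi$.

The degrees of $s$ and $y$ are at most $2Q\Delta$, while $\deg U\leq 2Q^2\Delta$ and $\deg\Phi\leq 4Q^3\Delta$. So every entry appearing below has degree at most $4Q^5\Delta$, and is small. By \eqref{eq: cong}, $\Phi$ is coprime to $b$, to $y$, to $y-1$, and to the divisor $b'$ of $y-1$. We may therefore use Lemma~\ref{lem: rules} freely.

The middle congruence in \eqref{eq: cong} shows that
\begin{align*}
\|\Phi^M,b'\|=O(1),\qquad \|\Phi,(y-1)^{Q^2}\|\approx\|\Phi^{Q^2},y-1\|=O(1).
\end{align*}
Together with \eqref{eq: cong} and \eqref{eq: key}, this yields
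\begin{align*}
\|a^M,b\|&\approx\|\Phi^M,b\|\approx\|\Phi^M,s\|\approx\|\Phi,s^M\|\approx\|\Phi,(y-1)^{Q^2}s^M\|\\
&\approx\|\Phi,y^Q\|\approx\|\Phi^Q,y\|\approx\|U^M,y\|\approx\|U,y^M\|.
\end{align*}

It remains to identify the last term. We have $s=\prod\pi(u)$, where $\pi$ runs over the distinct minimal polynomials over $\F$ of elements of $\F_Q$. A prime $P\mid b$ divides $s$ exactly once, through the factor belonging to $\xi_P$. So it divides $U$ exactly $e_P$ times. Hence $U=BB'$, where $B$ divides $b^Q$ and $B'$ divides $(b')^Q$. Since $Q$ is a power of the characteristic and $Q$ divides $M$, we have $y^M\equiv\gamma^M$ mod $b^Q$ and $y^M\equiv1$ mod $(b')^Q$. Consequently $\|B',y^M\|=O(1)$, and
\[
\|U,y^M\|\approx\|B,y^M\|\approx\|B,\gamma^M\|\approx\|B^M,\gamma\|.\qedhere
\]
\end{proof}

\subsection{The main step}
For integers $d,k\geq 1$, put
\begin{align*}
W(d)=\max\|a,b\|,\qquad W_k(d)=\max\|a^{M_k},b\|,
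\end{align*}
the maxima being taken over coprime pairs $(a,b)$ of degree at most $d$. These quantities depend on $D$, and they are defined once $D$ is large enough for the entries to be small. We want to bound $W$, while Lemma~\ref{lem: var} gives access to $W_k$. Two consecutive values of $k$ suffice to pass from one to the other.

\begin{lem}\label{lem: root}
Let $\delta=100\,qd$. If $D\geq 3q^{2k+2}\delta$, then
\begin{align*}
W(d)\leq W_k(\delta)+W_{k+1}(\delta)+O(1).
\end{align*}
\end{lem}

\begin{proof}
Let $(a,b)$ be a coprime pair of degree at most $d$, with $a$ non-constant. Pick $m\equiv 1$ mod $q-1$ with $100d\leq m\leq\delta$. Then $q^{m/4}\geq q^{25d}\geq 100d$, so \eqref{eq: bias} applies, with $d$ as the bound on $\deg a$. Its right-hand side is less than $q^{-d}\leq 1/|G|$. By orthogonality of characters, there is a prime $P\equiv b$ mod $a$ of degree $m$.

Put $N=M_{k+1}-q^2M_k=(q-1)q^{k+1}$. The group $(A/(P))^*$ is cyclic of order prime to $q$. Its $N$-th powers are therefore its $(q-1)$-th powers, that is, the elements of norm $1$ over $\F$. A constant $\lambda\in\F^*$ has norm $\lambda^m=\lambda$. So $a\equiv\lambda x^N$ mod $P$ for some $\lambda\in\F^*$ and some $x$ of degree less than $m$, and
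\begin{align*}
\|a,b\|\approx\|a,P\|\approx\|x^N,P\|.
\end{align*}
Let $x_1$ be the remainder of $x^{q^2}$ mod $P$. Then $x^Nx_1^{M_k}\equiv x^{M_{k+1}}$ mod $P$, so
\begin{align*}
\|x^N,P\|\leq\|x_1^{M_k},P\|+\|x^{M_{k+1}},P\|+O(1).
\end{align*}
All the entries we have used are of degree at most $M_{k+1}\delta\leq D/3$.
\end{proof}

We apply Lemma~\ref{lem: root} twice. The first application gives a crude bound, which will only be needed for pairs of logarithmic degree.

\begin{lem}\label{lem: crude}
There is an absolute constant $K_0$ such that $W(d)=O(1)$ whenever $D\geq K_0\,q^{13}d^9$.
\end{lem}

\begin{proof}
Let $\delta=100\,qd$, and let $k$ be minimal with $q^k\geq(100\delta)^4$. Let $m$ be $k$ or $k+1$, so that $q^m\leq q^2(100\delta)^4$. Consider a coprime pair $(a,b)$ of degree at most $\delta$, with $a$ non-constant. Lemma~\ref{lem: smooth}, with $\cP=\Pi$, provides a product $b_1\equiv b$ mod $a$ of distinct primes of degree $m$, with $\deg b_1=O(\delta)$. Since $q^m-1$ divides $M_m$, we have $a^{M_m}\equiv 1$ mod $b_1$. So \eqref{eq: move} gives $W_m(\delta)=O(1)$, and we conclude by Lemma~\ref{lem: root}. The entries which have to be small are of degree $O(q^{2k+2}\delta)=O(q^{13}d^9)$.
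\end{proof}

\begin{lem}\label{lem: fine}
There is an absolute constant $K\geq 3$ such that, for all integers $k,\delta\geq 1$,
\begin{align*}
W_k(\delta)=O\Big(1+\frac{\log\delta}{\log q^k}\Big)\qquad\text{whenever } D\geq Kq^{14k}\delta.
\end{align*}
\end{lem}

\begin{proof}
We use the notation \eqref{eq: QME}. Let $(a,b)$ be a coprime pair of degree at most $\delta$, with $a$ non-constant. Let $m$ be the least multiple of $k$ satisfying \eqref{eq: large}. Then $q^m\leq Q(100\delta)^4$, so $m\log q=O(\log(Q\delta))$. Lemma~\ref{lem: gens} provides a set $\cP$ and polynomials $\gamma_1,\dots,\gamma_L$, where
\begin{align*}
L=O\Big(1+\frac{\log\delta}{\log Q}\Big)
\end{align*}
because $E\geq Q^{1/3}$. Lemma~\ref{lem: smooth} then provides a product $b_1\equiv b$ mod $a$ of distinct primes from $\cP$, of degree $\Delta=O(Q\delta)$. As $m^9=O(Q\delta)$, taking $K$ large ensures that
\begin{align}\label{eq: room}
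D\geq 12\,Q^5\max(\Delta,\delta),\qquad D\geq K_0\,q^{13}m^9.
\end{align}
In particular, \eqref{eq: move} gives $\|a^M,b\|\approx\|a^M,b_1\|$.

For each $P\mid b_1$, write $a\equiv\prod_j\gamma_j^{e_{P,j}}$ mod $P$, with $0\leq e_{P,j}<E$. Let $a_j$ be the polynomial of degree less than $\Delta$ which is congruent to $\gamma_j^{e_{P,j}}$ mod $P$ for each $P\mid b_1$. Then $a\equiv a_1\cdots a_L$ mod $b_1$. Apply Lemma~\ref{lem: rules}(ii) repeatedly, reducing each partial product $a_1\cdots a_j$ mod $b_1$, so that the intermediate entries have degree at most $2M\Delta$. We get
\begin{align*}
\|a^M,b_1\|\leq\sum_{j=1}^L\|a_j^M,b_1\|+O(L).
\end{align*}
By Lemma~\ref{lem: var}, $\|a_j^M,b_1\|\approx\|B_j^M,\gamma_j\|$, where $B_j=\prod P^{e_{P,j}}$. Now reduce $B_j^M$ mod $\gamma_j$. The resulting pair has degree less than $m$, so
\begin{align*}
\|a_j^M,b_1\|\leq W(m)+O(1)=O(1)
\end{align*}
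by \eqref{eq: room} and Lemma~\ref{lem: crude}. Altogether, $\|a^M,b\|=O(L)$.
\end{proof}

We can now choose the parameters. Given $d$ and $\eps$, let $k\geq 1$ be minimal with $q^k\geq d^{\eps/14}$, so that $q^{k+1}\leq q^2d^{\eps/14}$. Put
\begin{align*}
\delta=100\,qd,\qquad D=Kq^{14(k+1)}\delta\leq 100K\,q^{29}d^{1+\eps}.
\end{align*}
Then $\log\delta/\log q^k=O(1/\eps)$. By Lemma~\ref{lem: fine}, both $W_k(\delta)$ and $W_{k+1}(\delta)$ are $O(1/\eps)$. By Lemma~\ref{lem: root}, so is $W(d)$. Thus every framed $\SL_2$ matrix of degree at most $d$ is a product of $O(1/\eps)$ elementary matrices of degree at most $D$. In view of \S\ref{sec: red}, Theorem~\ref{thm: main} is proved.

\section{Further remarks}

\subsection{}\label{rem: open} Fix $n\geq 3$ and $\F$. Consider the real numbers $\theta$ for which there is a bound $N$ such that every matrix of degree $d\geq 1$ is a product of $N$ elementary matrices of degree $O(d^\theta)$. Theorem~\ref{thm: main} shows that their infimum is $1$. It does not decide whether the infimum is attained, nor whether a single $N$ works for all $\theta>1$. The factor $1/\eps$ enters through Lemma~\ref{lem: gens}, where it cannot be avoided: covering a residue field with exponents less than $E$ forces $E^L\geq q^m-1$.

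\subsection{} We made no attempt to optimize the factor $q^{29}$, but the degrees must depend on $q$. Suppose that there were a number $N$ and a function $D(d)$ such that, over every finite field, each matrix of degree at most $d$ in $\SL_3(\F[X])$ is a product of $N$ elementary matrices of degree at most $D(d)$. The same would hold over the algebraic closure of every finite field. For each $d$ this is a first-order statement about the field, so it would hold over $\C$. But van der Kallen \cite{K} proved that $\SL_3(\C[X])$ has unbounded word length with respect to the elementary matrices.

\subsection{} Lemma~\ref{lem: rules} has an evident counterpart over $\Z$, with the logarithm of the absolute value in place of the degree. Lemma~\ref{lem: var}, on the other hand, relies on the characteristic in two places: in the identity of Lemma~\ref{lem: id}, and in lifting a congruence mod $b$ to a congruence mod $b^Q$ by taking $Q$-th powers. Our argument therefore gives no analogue of Theorem~\ref{thm: main} for $\SL_n(\Z)$.

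\end{document}
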